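\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof for weighted Reed--Solomon convolutional codes]{A short proof that weighted Reed--Solomon convolutional codes are MDP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
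Alfarano, Napp, Neri and Requena introduced weighted Reed--Solomon (WRS) convolutional codes and proved that they have a Maximum Distance Profile (MDP) when their defining element has large enough degree over the base field. We give a short, self-contained proof of this theorem for all parameters. Up to scaling of rows and columns, the sliding generator matrix of a WRS code is an ordinary Vandermonde matrix whose entries outside a band have been set to zero. The theorem then follows from the rearrangement inequality. The same description improves their bound on the degree of the field extension by a factor of up to two.
\end{abstract}

\maketitle

\section{Introduction}

The column distances of a convolutional code measure the protection it offers within a window of given length. Codes whose column distances grow as fast as possible are said to have a Maximum Distance Profile (MDP); see \cite{HRS,GRS}. This property is guaranteed by the nonvanishing of a large family of minors of a block Toeplitz matrix, and it is hard to control all of them in an explicit construction.

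The first general constructions \cite{GRS,ANP} rely on superregular matrices and need very large fields. In \cite{WRS}, Alfarano, Napp, Neri and Requena defined \emph{weighted Reed--Solomon (WRS) convolutional codes} for every length, dimension and degree. Their main result \cite[Theorem 3.5]{WRS} says that these codes are MDP once the degree of a certain field extension exceeds a threshold $D$. Smaller fields have since been reached for codes of memory one \cite{Chen,LCEL,SQF}, but by different constructions. As far as we know, the original proof is the only one available for WRS codes. It passes to a class of multivariate matrices whose exponents obey seven families of conditions, and finds the lowest term of their determinants by induction on the number of blocks. It then returns to the codes in three separate cases.

\bigskip

In this work we prove the same theorem directly. The new observation is that the weights in a WRS code can be absorbed into the evaluation points. After scaling rows and columns, the $b$-th column block of the sliding generator matrix consists of consecutive powers of the elements $\alpha_1\gamma^b,\dots,\alpha_n\gamma^b$, padded with zeros. In this form the lowest term of each minor can be read off from the Leibniz formula. No induction or auxiliary class of matrices is needed, and all parameters are treated at once.

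Several ingredients come from earlier work. The plan of treating $\gamma$ as a variable, and the description of the lowest term as a product of Vandermonde determinants, are due to \cite{WRS}. The count in Lemma~\ref{lem:band} condenses two counts made there. Isolating extreme terms of the Leibniz formula is a familiar device, used for MDP codes in \cite{ANP,DLMSS} and for locally recoverable codes in \cite{DLSS}. Our exchange argument is the classical proof of the rearrangement inequality \cite[Chapter X]{HLP}, and the same principle links Monge matrices to valuations of minors \cite{GN}. Apart from the Vandermonde determinant, everything that we use is proved below.

\bigskip

Section~\ref{sec:prelim} recalls the standard criterion for a code to be MDP. In Section~\ref{sec:construction} we describe WRS codes and state the main theorem, and Section~\ref{sec:proof} contains its proof. Section~\ref{sec:field}, which is not needed for that proof, gives a sharper estimate of $D$. We close with some open questions in Section~\ref{sec:conclusions}.

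\section{Preliminaries}\label{sec:prelim}

Let $\F$ be a finite field and let $0<k<n$. An $(n,k,\delta)$ \textbf{convolutional code} over $\F$ is a module $\C=\{u(z)G(z)\mid u(z)\in\F[z]^k\}$, where the \textbf{generator matrix} $G(z)=\sum_i G_iz^i\in\F[z]^{k\times n}$ has rank $k$, and the \textbf{degree} $\delta$ is the largest degree of a $k\times k$ minor of $G(z)$. The \textbf{$j$-th column distance} $\dd_j^\cc(\C)$ is the least Hamming weight of $(v_0,\dots,v_j)$ over all codewords $\sum_i v_iz^i$ with $v_0\neq0$. Throughout the paper we put
\[
L:=\floor{\frac{\delta}{k}}+\floor{\frac{\delta}{n-k}},\qquad N:=(L+1)k.
\]
The code $\C$ is \textbf{MDP} if $\dd_j^\cc(\C)=(n-k)(j+1)+1$ for $j=0,\dots,L$.

If $v(z)=u(z)G(z)$, then $(v_0,\dots,v_L)=(u_0,\dots,u_L)G_L^\cc$, where
\[
G_L^\cc:=\begin{pmatrix}
G_0&G_1&\cdots&G_L\\
&G_0&\cdots&G_{L-1}\\
&&\ddots&\vdots\\
&&&G_0
\end{pmatrix}\in\F^{N\times(L+1)n}
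\]
is the \textbf{truncated sliding generator matrix}. We number its row blocks and column blocks from $0$ to $L$. A selection of $N$ columns, and the minor it defines, is \textbf{admissible} if for every $b$ at most $(b+1)k$ of these columns lie in the blocks $0,\dots,b$.

The following criterion is due to Gluesing-Luerssen, Rosenthal and Smarandache \cite[Section 2]{GRS}. It is usually stated for generator matrices with a polynomial right inverse, so we include a proof that does not assume this.

\begin{theorem}\label{thm:criterion}
If $G_0$ has rank $k$ and all admissible minors of $G_L^\cc$ are nonzero, then $\C$ is MDP.
\end{theorem}

\begin{proof}
Fix $k$ coordinates on which $G_0$ is invertible. We can choose $u_0,\dots,u_j$ in turn so that, on these coordinates, $v_0$ has exactly one nonzero entry and $v_1,\dots,v_j$ have none. Hence $\dd_j^\cc(\C)\le(n-k)(j+1)+1$.

If this inequality is strict for some $j\le L$, take the least such $j$. Then there is a codeword with $u_0\ne0$ such that $(v_0,\dots,v_j)$ has at least $(j+1)k$ zeros. Select the columns at $(j+1)k$ of these zeros, and any $k$ columns from each later block. The selection is admissible by the minimality of $j$. The submatrix is block upper triangular, and its leading block of order $(j+1)k$ is annihilated by $(u_0,\dots,u_j)\neq0$. So an admissible minor vanishes, a contradiction.
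\end{proof}

\section{The construction}\label{sec:construction}

Let $\delta\ge1$, let $q>n$ be a prime power, and let $\alpha=(\alpha_1,\dots,\alpha_n)$ have distinct entries in $\Fq^*$. Let $\gamma$ be a root of an irreducible polynomial of degree $s$ over $\Fq$. We assume $\gamma\ne0$, which is automatic for $s>1$; the degenerate value $\gamma=0$ is covered in Remark~\ref{rem:zero}.

\begin{definition}[{\cite[Definition 3.1]{WRS}}]\label{def:WRS}
For $i\in\mathbb Z$, let $G_i(x)\in\Fq[x]^{k\times n}$ have its rows labelled $j=k-1,\dots,1,0$ from top to bottom and its columns labelled $a=\alpha_1,\dots,\alpha_n$. Its entry in row $j$ and column $a$ is
\begin{equation}\label{eq:entry}
x^{k\binom i2+ij}\,a^{ik+j}\quad\text{if }\ 0\le ik+j<\delta+k,\qquad\text{and }0\text{ otherwise.}
\end{equation}
The \textbf{WRS convolutional code} $\C_{k,n}^\delta(\gamma,\alpha)$ is the code over $\F_{q^s}$ generated by $G(z)=\sum_{i\ge0}G_i(\gamma)z^i$.
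\end{definition}

With $m=\lceil\delta/k\rceil$, the condition in \eqref{eq:entry} keeps all rows of $G_0,\dots,G_{m-1}$, the last $\delta-(m-1)k$ rows of $G_m$, and nothing else. So these are exactly the matrices of \cite{WRS}.

\begin{proposition}[{\cite[Proposition 3.2]{WRS}}]\label{prop:parameters}
The matrix $G_0$ has rank $k$, and $\C_{k,n}^\delta(\gamma,\alpha)$ is an $(n,k,\delta)$ code.
\end{proposition}

\begin{proof}
The first claim holds because $G_0$ is a Vandermonde matrix. If row $j$ of $G(z)$ has degree $i_j$, the integers $i_jk+j$ run through $\delta,\dots,\delta+k-1$. Adding them gives $\sum_ji_j=\delta$. The leading coefficients of the rows are nonzero multiples of the vectors $(\alpha_1^e,\dots,\alpha_n^e)$ for $\delta\le e<\delta+k$, and they form a matrix whose $k\times k$ minors are nonzero. Thus every $k\times k$ minor of $G(z)$ has degree $\delta$.
\end{proof}

Let $G_L^\cc(x)$ be the truncated sliding generator matrix built from the $G_i(x)$. For a nonzero polynomial $p$, let $\nu(p)$ be the lowest exponent occurring in $p$, and set
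\[
D(k,n,\delta,\alpha):=\max\{\deg p-\nu(p)\mid p\text{ is a nonzero admissible minor of }G_L^\cc(x)\}.
\]
We can now state the main theorem, which we prove in the next section.

\begin{theorem}[{\cite[Theorem 3.5]{WRS}}]\label{thm:main}
If $s>D(k,n,\delta,\alpha)$, then $\C_{k,n}^\delta(\gamma,\alpha)$ is an MDP convolutional code.
\end{theorem}

\begin{remark}\label{rem:zero}
For $\gamma=0$, only the entries \eqref{eq:entry} with $ik+j\le k$ survive. The code is then $\C_{k,n}^1(1,\alpha)$, of degree $1$. For $\delta=1$ the variable $x$ does not occur, so $D(k,n,1,\alpha)=0$, and Theorem~\ref{thm:main} shows that this code is MDP as well.
\end{remark}

\section{A Vandermonde form of $G_L^\cc$}\label{sec:proof}

The task is to show that no admissible minor of $G_L^\cc(x)$ is the zero polynomial. We first rescale $G_L^\cc(x)$ to a Vandermonde matrix cut down to a band. We then check that the diagonal blocks of every admissible submatrix lie inside the band. These blocks give the lowest term of the minor.

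Number the rows of $G_L^\cc(x)$ by $r=1,\dots,N$, and write $(b,a)$ for the column labelled $a$ in block $b$. Let $V$ be the matrix of the same size over $\Fq[x,x^{-1}]$ with entries
\begin{equation}\label{eq:V}
V_{r,(b,a)}:=\begin{cases}(ax^b)^{-r}&\text{if }\ bk-\delta<r\le(b+1)k,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:scaling}
The matrix $G_L^\cc(x)$ is obtained from $V$ by multiplying each row and each column by a nonzero monomial in $x$.
\end{lemma}

\begin{proof}
If row $r$ has label $j$ in row block $h$, then $r=(h+1)k-j$. Its entry in column $(b,a)$ is given by \eqref{eq:entry} with $i=b-h$. Since $ik+j=(b+1)k-r$, the conditions in \eqref{eq:entry} and \eqref{eq:V} agree. Since $\binom{b-h}2=\binom{h+1}2+\binom{b+1}2-b(h+1)$, we have
\[
x^{k\binom i2+ij}a^{ik+j}
=\Bigl(x^{k\binom{h+1}2-hj}\Bigr)\cdot(ax^b)^{-r}\cdot\Bigl(x^{k\binom{b+1}2}a^{(b+1)k}\Bigr).
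\]
The first factor depends only on the row, and the last only on the column.
\end{proof}

Fix an admissible selection of columns $(b_1,a_1),\dots,(b_N,a_N)$, with $b_1\le\dots\le b_N$, and let $F$ be the corresponding $N\times N$ submatrix of $V$. The sets $I_b:=\{t\mid b_t=b\}$ split $\{1,\dots,N\}$ into intervals, some of which may be empty.

\begin{lemma}\label{lem:band}
If $r\in I_b$, then $bk-\delta<r\le(b+1)k$.
\end{lemma}

\begin{proof}
The first $r$ selected columns lie in the blocks $0,\dots,b$, so $r\le(b+1)k$ by admissibility. The other inequality is trivial if $bk\le\delta$. If $bk>\delta$, then $L+1-b\le\floor{\delta/(n-k)}$. The last $N-r+1$ selected columns lie in the blocks $b,\dots,L$, and therefore
\[
r>N-(L+1-b)n=bk-(L+1-b)(n-k)\ge bk-\delta.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:nonzero}
The determinant of $F$ is nonzero.
\end{theorem}

\begin{proof}
In the Leibniz formula for $\det F$, the term of a permutation $\sigma$ is a constant multiple, possibly zero, of $x^{-E(\sigma)}$, where
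\[
E(\sigma):=\sum_{r=1}^N r\,b_{\sigma(r)}.
\]
If $r<r'$ and $b_{\sigma(r)}>b_{\sigma(r')}$, then exchanging $\sigma(r)$ and $\sigma(r')$ increases $E$ by $(r'-r)(b_{\sigma(r)}-b_{\sigma(r')})>0$. Hence $E(\sigma)$ is maximal exactly when $b_{\sigma(1)}\le\dots\le b_{\sigma(N)}$, that is, when $\sigma$ maps each $I_b$ to itself. By Lemma~\ref{lem:band}, these permutations meet none of the zeros in \eqref{eq:V}. So the coefficient of $x^{-E(\id)}$ in $\det F$ is
\[
\prod_{b\,:\,I_b\ne\emptyset}\det\bigl(a_t^{-r}\bigr)_{r,t\in I_b}.
\]
Each $I_b$ is an interval, and the elements $a_t$ with $t\in I_b$ are distinct and nonzero. Thus every factor is, up to a scaling of its columns, a nonzero Vandermonde determinant.
\end{proof}

\begin{example}
Let $(n,k,\delta)=(4,2,2)$, so that $L=2$ and $N=6$. Select one, two and three columns from the blocks $0$, $1$ and $2$, and put $y_t=(a_tx^{b_t})^{-1}$. Then
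\[
F=\left(\begin{array}{c|cc|ccc}
y_1&y_2&y_3&0&0&0\\ \hline
y_1^2&y_2^2&y_3^2&0&0&0\\
0&y_2^3&y_3^3&y_4^3&y_5^3&y_6^3\\ \hline
0&y_2^4&y_3^4&y_4^4&y_5^4&y_6^4\\
0&0&0&y_4^5&y_5^5&y_6^5\\
0&0&0&y_4^6&y_5^6&y_6^6
\end{array}\right).
\]
The three diagonal blocks contain no zeros, and the product of their determinants is the lowest term of $\det F$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be an admissible minor of $G_L^\cc(x)$. By Lemma~\ref{lem:scaling} and Theorem~\ref{thm:nonzero}, $p\ne0$. Hence $p=x^{\nu(p)}p_1$, where $p_1\in\Fq[x]$ is nonzero and $\deg p_1\le D(k,n,\delta,\alpha)<s$. As $\gamma$ is nonzero and has degree $s$ over $\Fq$, we get $p(\gamma)\ne0$. Now apply Proposition~\ref{prop:parameters} and Theorem~\ref{thm:criterion}.
\end{proof}

\section{Field size}\label{sec:field}

The band in \eqref{eq:V} also limits how far the exponents $E(\sigma)$ can spread. The next result extends to all parameters an estimate used for memory one in \cite[Proposition 5.5]{WRS}; see also \cite{DLMSS,DLSS} for similar estimates in other constructions. We write $\delta_b:=\min\{bk,\delta\}$.

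\begin{proposition}\label{prop:D}
We have
\[
D(k,n,\delta,\alpha)\le\sum_{b=1}^L\floor{\frac{\delta_b^2}4}\le\frac{L\delta^2}4.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:scaling}, it is enough to bound the variation of $E(\sigma)$ over the permutations that give a nonzero term of $\det F$. For such a $\sigma$, let $R_b:=\{r\mid b_{\sigma(r)}\ge b\}$. Then
\[
E(\sigma)=\sum_{b=1}^L\ \sum_{r\in R_b}r,
\]
and $|R_b|$ does not depend on $\sigma$. By \eqref{eq:V}, the set $R_b$ contains every row $r>bk$ and no row $r\le bk-\delta$. The remaining rows are $\delta_b$ consecutive integers, and $R_b$ contains a fixed number $i$ of them. The sum of these $i$ integers varies by at most $i(\delta_b-i)\le\floor{\delta_b^2/4}$.
\end{proof}

Taking for $\gamma$ a primitive element of $\F_{q^s}$ in Theorem~\ref{thm:main}, we obtain the following.

\begin{corollary}
For every prime power $q>n$ and every $s>\sum_{b=1}^L\floor{\delta_b^2/4}$, there is an $(n,k,\delta)$ WRS convolutional code over $\F_{q^s}$ that is MDP.
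\end{corollary}

\subsection{Comparison}
Since $\binom{bk}2=k^2\binom b2+b\binom k2$, the general bound on $D$ in \cite[Proposition 5.1]{WRS} can be written as
\[
(L-m+1)\binom\delta2+k^2\binom m3+\binom k2\binom m2=\sum_{b=1}^L\binom{\delta_b}2.
\]
Proposition~\ref{prop:D} replaces each summand by $\floor{\delta_b^2/4}$, which is never larger and is about half as large when $\delta_b$ is large. For $\delta=k$ it gives back the bounds $k^2/4$ for $n>2k$ and $k^2/2$ for $n=2k$ of \cite[Propositions 5.5 and 5.6]{WRS}. Table~\ref{tab:D} lists some small cases. For $\delta=k$ and $n>2k$, the constructions of \cite{Chen,LCEL,SQF} need an extension degree that is only linear in $k$, and we do not improve on them.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$(n,k,\delta)$&Bound of \cite[Proposition 5.1]{WRS}&Proposition~\ref{prop:D}&$D$ as computed in \cite{WRS}\\ \hline\hline
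$(7,3,3)$&3&2&2\\ \hline
$(4,1,3)$&7&5&4\\ \hline
$(7,2,4)$&7&5&4\\ \hline
$(5,3,5)$&23&14&9\\ \hline
\end{tabular}
\medskip
\caption{Upper bounds on $D(k,n,\delta,\alpha)$ for small parameters.}\label{tab:D}
\end{table}

\section{Conclusions and future work}\label{sec:conclusions}

We showed that the sliding generator matrix of a WRS convolutional code is a rescaled Vandermonde matrix restricted to a band. This reduces the theorem of Alfarano, Napp, Neri and Requena to one count of columns and the rearrangement inequality, and it lowers the known bound on the extension degree. Our bound ignores the inclusions $R_1\supseteq R_2\supseteq\cdots$, and Table~\ref{tab:D} shows that it is not always attained. Determining $D(k,n,\delta,\alpha)$ exactly remains to be done. It would also be interesting to know whether the form \eqref{eq:V} helps with the question, raised in \cite{WRS}, of decoding these codes algebraically.

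\end{document}
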